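\documentclass[1p]{elsarticle}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{Coker}

\begin{document}

\title{Presentations of Specht modules by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maliakas, Metzaki and Stergiopoulou found conditions under which a Specht module in characteristic zero is presented by the Garnir relations with prescribed numbers of exchanges, or by their symmetrizations. Their proofs pass through Schur modules. We prove both theorems directly, by counting subsets. Once the signs of the column tabloids are normalized, suitable sums of the given relations form a triangular system, and solving it yields every Garnir relation. No decomposition into irreducibles is needed. We also obtain their criterion for Schur modules from a short computation with a highest weight vector.
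\end{abstract}

\maketitle

\section{Introduction}
Throughout, $K$ denotes a field of characteristic zero, $\lambda$ a partition of $r$, and $\mu=(\mu_1,\dots,\mu_\ell)$ the conjugate partition $\lambda'$. We write $\mathcal{T}_\lambda$ for the set of bijective fillings of the diagram of $\lambda$ by $1,\dots,r$. The $K$-vector space $M^\lambda$ has generators $\overline{T}$, $T\in\mathcal{T}_\lambda$, called \textit{column tabloids}, subject only to the rule that transposing two entries of a column changes the sign. The symmetric group $\mathfrak{S}_r$ acts on $M^\lambda$ by permuting entries.

Let $1\le c<\ell$ and $1\le k\le\mu_{c+1}$. An \textit{exchange} in $T$ swaps $k$ entries of column $c$ with $k$ entries of column $c+1$, each of the two sets keeping its vertical order. The \textit{Garnir relation} and the \textit{symmetrized Garnir relation} attached to $T,c,k$ are
\begin{equation}\label{rels}
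g^T_{c,k}=\overline{T}-\sum_{\text{top}}\overline{S}
\qquad\text{and}\qquad
s^T_{c,k}=\tbinom{\mu_{c+1}}{k}\overline{T}-\sum_{\text{all}}\overline{S}.
\end{equation}
In the second sum $S$ runs over the results of all such exchanges, and in the first over the results of those that move the top $k$ entries of column $c+1$. If $G^\lambda$ is the span of all the $g^T_{c,k}$, then the classical construction of the Specht module as a quotient \cite[7.4]{F} reads
\begin{equation}\label{fulton}
S^\lambda\simeq M^\lambda/G^\lambda .
\end{equation}

\subsection{Motivation}
Several smaller families are known to span $G^\lambda$. The relations $g^T_{c,1}$ always do \cite[p.~102]{F}, and so do the $s^T_{c,1}$, by a theorem of Brauner and Friedmann \cite{BF}. Friedmann, Hanlon and Wachs \cite{FHW}, extending their work with Stanley \cite{FHSW}, proved that the $g^T_{c,\mu_{c+1}}$ suffice when no column length greater than $1$ is repeated. Maliakas, Metzaki and Stergiopoulou \cite{MMS} treated an arbitrary number of exchanges for each pair of adjacent columns. Presentations by symmetrized relations were also obtained by Friedmann \cite{Fr}.

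These five papers study how equivariant maps act on the irreducible summands of a module attached to two columns. In \cite{FHSW,BF,FHW}, whose method is continued in \cite{Fr}, this is done with Young symmetrizers. In \cite{MMS} it is done for the general linear group, using a straightening lemma, semistandard bases, Pieri's rule and binomial summation formulas, and the outcome is transferred by the Schur functor. We show that the presentations of \cite{MMS} can be established without any of these tools.

\subsection{Results}
Choose $\mathbf{k}=(k_1,\dots,k_{\ell-1})$ with $1\le k_c\le\mu_{c+1}$. As $T$ and $c$ vary, the $g^T_{c,k_c}$ span a submodule $GR^\lambda(\mathbf{k})$ of $M^\lambda$, and the $s^T_{c,k_c}$ span a submodule $SGR^\lambda(\mathbf{k})$. For $a\ge b\ge k\ge1$ and $1\le j\le b$, put
\[
\Sigma_{a,b,k}(j)=\sum_{t=1}^{j}(-1)^{t-1}\tbinom{b-t}{b-k}\tbinom{j}{t}\tbinom{a-b+j+t}{t}.
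\]
We give new proofs of the following two theorems.

\begin{thm}[{\cite[Theorem 1.3]{MMS}}]\label{A}
Suppose $\Sigma_{\mu_c,\mu_{c+1},k_c}(j)\ne0$ whenever $1\le c<\ell$ and $1\le j\le\mu_{c+1}$. Then $SGR^\lambda(\mathbf{k})=G^\lambda$, and hence $M^\lambda/SGR^\lambda(\mathbf{k})\simeq S^\lambda$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{MMS}}]\label{B}
Suppose there is no $c$ with $\mu_c=\mu_{c+1}=k_c>1$. Then $GR^\lambda(\mathbf{k})=G^\lambda$, and hence $M^\lambda/GR^\lambda(\mathbf{k})\simeq S^\lambda$.
\end{thm}

The idea is as follows. For two columns of lengths $a\ge b$, let $w_I$ be the signed sum of the tabloids whose second column contains the set $I$. By inclusion--exclusion, every Garnir relation is a combination of the $w_I$ with $|I|<b$. Now add up the given relations over the tabloids that have $I$ in a specified column. The result is a multiple of $w_I$ plus terms $w_H$ with $H\subsetneq I$, and the hypothesis says that the multiplier is nonzero. Induction on $|I|$ finishes the proof. The only result quoted is (\ref{fulton}), which identifies the quotient.

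Several ingredients come from elsewhere. The reduction to two columns is used in \cite{FHW,MMS}. The $w_I$ are Garnir relations in their original alternating form \cite[Section 7]{J}. Passing between disjointness and containment of subsets by inclusion--exclusion is a standard device in the study of the Johnson scheme and Kneser graphs, see \cite{Wi,GM}. What is new here is the use of this device to derive one family of relations directly from another.

Section 2 rewrites the relations in terms of subsets, and Section 3 proves Theorems \ref{A} and \ref{B}. Section 4, which those proofs do not use, gives a short proof of the criterion \cite[Theorem 3.5]{MMS} for Schur modules and shows that, for two columns, the hypotheses of both theorems are necessary.

\section{Preliminaries}
Fix $c$ and write $a=\mu_c$, $b=\mu_{c+1}$. Fix also a filling of all columns other than $c$ and $c+1$, and let $\Omega$ be the set of the $a+b$ unused entries. We consider only tableaux that extend this filling. The letters $B$ and $C$ always denote $b$-element subsets of $\Omega$, while $H,I,J,Z$ denote subsets of $\Omega$ with at most $b$ elements.

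Reading down column $c$ and then down column $c+1$ of $T$ gives a permutation of $\Omega$. Let $\sgn(T)$ be its sign. A transposition within a column changes the sign of both $\sgn(T)$ and $\overline{T}$, so
\[
v_B=\sgn(T)\,\overline{T}
\]
depends only on the set $B$ of entries in column $c+1$ of $T$.

An exchange of $k$ entries is a product of $k$ transpositions, so it multiplies $\sgn(T)$ by $(-1)^k$. The exchanges that leave a given $(b-k)$-subset $Z\subset B$ in place produce, once each, the sets $C$ with $C\cap B=Z$. Therefore, after multiplication by $\sgn(T)$, the relations (\ref{rels}) become
\begin{equation}\label{sets}
g_{B,Z}=v_B-(-1)^k\sum_{C:\,C\cap B=Z}v_C
\qquad\text{and}\qquad
s_B=\sum_{\substack{Z\subset B\\ |Z|=b-k}}g_{B,Z}.
\end{equation}
In the first formula $Z$ consists of the bottom $b-k$ entries of column $c+1$. Every pair $Z\subset B$ with $|Z|=b-k$ arises from some $T$. In particular,
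\begin{equation}\label{incl}
SGR^\lambda(\mathbf{k})\subseteq GR^\lambda(\mathbf{k})\subseteq G^\lambda .
\end{equation}

Define
\[
w_I=\sum_{B\supseteq I}v_B ,
\]
so that $w_B=v_B$. A set $J$ of size $b-t$ with $H\subseteq J\subseteq B$ is obtained by deleting from $B$ any $t$ elements of $B\setminus H$. Hence
\begin{equation}\label{count}
\sum_{\substack{J\supseteq H\\ |J|=b-t}}w_J=\tbinom{b-|H|}{t}\,w_H .
\end{equation}
We use inclusion--exclusion in the following form, where a bracket is $1$ if the statement inside it holds and $0$ otherwise. For $Z\subseteq I$ and any $J$,
\begin{equation}\label{sieve}
[J\cap I=Z]=\sum_{Z\subseteq H\subseteq I}(-1)^{|H\setminus Z|}\,[H\subseteq J].
\end{equation}

\begin{lem}\label{expand}
For $Z\subsetneq B$ we have
\[
g_{B,Z}=\sum_{Z\subseteq H\subsetneq B}(-1)^{|B\setminus H|-1}\,w_H .
\]
Thus a subspace of $M^\lambda$ that contains every $w_I$ with $|I|<b$ contains every $g_{B,Z}$, whatever the number of exchanged entries.
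\end{lem}

\begin{proof}
Let $k=|B\setminus Z|$. By (\ref{sieve}),
\[
(-1)^k\sum_{C:\,C\cap B=Z}v_C=\sum_{Z\subseteq H\subseteq B}(-1)^{|B\setminus H|}\,w_H .
\]
The term $H=B$ is $v_B$, and it cancels in (\ref{sets}).
\end{proof}

\section{Presentations of Specht modules}
We keep the notation of Section 2 and take $k=k_c$. Both $c$ and the filling of the other columns were arbitrary. So, by (\ref{incl}) and Lemma \ref{expand}, each theorem follows once we show that the span of its relations contains every $w_I$ with $|I|<b$.

\subsection{Symmetrized Garnir relations}

\begin{proof}[Proof of Theorem \ref{A}]
Sum the formula of Lemma \ref{expand} over the $(b-k)$-subsets $Z$ of $B$. A subset of $B$ of size $b-t$ contains $\binom{b-t}{b-k}$ of them, so
\begin{equation}\label{sB}
s_B=\sum_{t=1}^{b}\alpha_t\sum_{\substack{J\subset B\\ |J|=b-t}}w_J,
\qquad\text{where }\alpha_t=(-1)^{t-1}\tbinom{b-t}{b-k}.
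\end{equation}
Let $|I|=b-j$ with $1\le j\le b$. Since $|\Omega\setminus I|=a+j$, a set $J$ of size $b-t$ disjoint from $I$ lies in exactly $\binom{a-b+j+t}{t}$ sets $B$ disjoint from $I$. Therefore
\begin{align*}
\sum_{B:\,B\cap I=\emptyset}s_B
&=\sum_{t=1}^{b}\alpha_t\tbinom{a-b+j+t}{t}\sum_{\substack{J\cap I=\emptyset\\ |J|=b-t}}w_J\\
&=\sum_{t=1}^{b}\alpha_t\tbinom{a-b+j+t}{t}\sum_{H\subseteq I}(-1)^{|H|}\tbinom{b-|H|}{t}\,w_H ,
\end{align*}
where the second equality is (\ref{sieve}) with $Z=\emptyset$, followed by (\ref{count}). The terms with $H=I$ add up to $(-1)^{|I|}\,\Sigma_{a,b,k}(j)\,w_I$, and all other terms have $H\subsetneq I$. As $\Sigma_{a,b,k}(j)\neq0$, induction on $|I|$, starting from $I=\emptyset$, gives $w_I\in SGR^\lambda(\mathbf{k})$ whenever $|I|<b$.
\end{proof}

\begin{exa}
Take $a=b=2$, $k=1$ and $\Omega=\{1,2,3,4\}$. Then $s_{\{p,q\}}=w_{\{p\}}+w_{\{q\}}$. The six relations add up to $6w_\emptyset$, and the three with $p,q\ne1$ add up to $4w_\emptyset-2w_{\{1\}}$. In general $\Sigma_{a,b,1}(j)=j(a-b+j+1)\neq0$, which gives the theorem of \cite{BF}.
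\end{exa}

\subsection{Garnir relations}

\begin{proof}[Proof of Theorem \ref{B}]
The hypothesis means that $a>k$ or $k=1$. Fix $Z$ of size $b-k$, and let $I\supseteq Z$ have size $b-j$ with $1\le j\le k$. We sum $g_{B,Z}$ over all $B\supseteq I$. If $C\cap B=Z$ for such a $B$, then $C\cap I=Z$. Conversely, given $C$ with $C\cap I=Z$, the sets $B\supseteq I$ with $C\cap B=Z$ are obtained by adjoining to $I$ any $j$ of the $a-k+j$ elements outside $C\cup I$. So (\ref{sets}) and (\ref{sieve}) give
\[
\sum_{B\supseteq I}g_{B,Z}
=w_I-(-1)^k\tbinom{a-k+j}{j}\sum_{Z\subseteq H\subseteq I}(-1)^{|H\setminus Z|}\,w_H .
\]
Since $|I\setminus Z|=k-j$, the right side is
\[
\Big(1-(-1)^j\tbinom{a-k+j}{j}\Big)w_I
\]
plus a combination of the $w_H$ with $Z\subseteq H\subsetneq I$. The multiplier is nonzero: if $a>k$ the binomial coefficient exceeds $1$, and if $k=1$ the multiplier is $1+a$. Induction on $|I|$, starting from $I=Z$, gives $w_I\in GR^\lambda(\mathbf{k})$.

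As $Z$ was arbitrary, $GR^\lambda(\mathbf{k})$ contains every $w_J$ with $|J|=b-1$. By (\ref{count}) with $t=1$, it contains every $w_H$ with $|H|<b$.
\end{proof}

\begin{rems}
(1) We did not assume that the $g^T_{c,1}$ span $G^\lambda$. That fact and the result of \cite{FHW} quoted above are the cases $k_c=1$ and $k_c=\mu_{c+1}$ of Theorem \ref{B}.

(2) The proof of Theorem \ref{A} divides only by the integers $\Sigma_{\mu_c,\mu_{c+1},k_c}(j)$. Hence $SGR^\lambda(\mathbf{k})=G^\lambda$ over every commutative ring in which they are units.

(3) Formula (\ref{sB}) is the counterpart for tabloids of \cite[Lemma 4.3]{MMS}. Also, (\ref{sets}) shows that the map $v_B\mapsto s_B$ is $\binom{b}{k}-(-1)^kA_k$, where $A_k$ is the $k$-th adjacency operator of the Johnson scheme. Accordingly $\Sigma_{a,b,k}(j)=\binom{b}{k}-(-1)^kE_k(b-j)$, where $E_k$ is the Eberlein polynomial by which Delsarte expressed the eigenvalues of $A_k$ \cite[(4.33) and Theorem 4.6]{D}; see also \cite{SK}. This explains the form of the condition, but it is not used in the proof.
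\end{rems}

\section{Presentations of Schur modules}
Let $V$ be a $K$-vector space with basis $e_1,\dots,e_n$ and write $\Lambda^p=\Lambda^pV$. Denote by $L_\nu$ the irreducible $GL(V)$-module of highest weight $\nu'$. We need two textbook facts.
\begin{enumerate}
\item (Pieri's rule, \cite[2.2 and 8.3]{F}.) If $a\ge b$ and $n\ge a+b$, then $\Lambda^a\otimes\Lambda^b\simeq\bigoplus_{j=0}^bL_{(a+j,b-j)}$.
\item (The Schur functor, \cite[Chapter 6]{Gr}.) If $n\ge r$, then taking the weight space of weight $(1^r,0^{n-r})$ is an equivalence $f$ from polynomial $GL(V)$-modules of degree $r$ to $\mathfrak{S}_r$-modules. It sends $L_\mu$ to $S^\lambda$ and $\Lambda^\mu=\Lambda^{\mu_1}\otimes\dots\otimes\Lambda^{\mu_\ell}$ to $M^\lambda$, with $\overline{T}$ corresponding to the tensor product of the exterior products of its columns.
\end{enumerate}

\subsection{A lemma}
Assume $a\ge b\ge0$ and $n\ge a+b$. Let $m$ and $\Delta$ be the multiplication and comultiplication of the exterior algebra. For $0\le t\le b$, the endomorphism $\Phi_t=\theta_t\delta_t$ of \cite{MMS} is the composite
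\[
\Lambda^a\otimes\Lambda^b
\xrightarrow{\ \delta_t=(m\otimes1)(1\otimes\Delta_{t,b-t})\ }
\Lambda^{a+t}\otimes\Lambda^{b-t}
\xrightarrow{\ \theta_t=(1\otimes m)(\Delta_{a,t}\otimes1)\ }
\Lambda^a\otimes\Lambda^b .
\]
Identify $\Lambda V\otimes\Lambda V$ with $\Lambda(V\oplus V)$, whose anticommuting generators are $x_p=e_p\otimes1$ and $y_p=1\otimes e_p$. Then $\delta_t$ acts on a monomial by changing $t$ of its letters $y_p$ to the corresponding $x_p$, in place, and summing over all choices. Indeed, the signs in $\Delta$ are exactly those incurred by moving the new letters to the left of the remaining $y$'s. Likewise $\theta_t$ changes $t$ letters $x_p$ to $y_p$. Substitution in place commutes with reordering, so these rules hold in whatever order a monomial is written.

\begin{lem}[{cf. \cite[Lemma 3.2]{MMS}}]\label{scalar}
The map $\Phi_t$ acts on the summand $L_{(a+j,b-j)}$ as the scalar $\binom{j}{t}\binom{a-b+j+t}{t}$.
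\end{lem}

\begin{proof}
We use a vector familiar from skew Howe duality \cite[4.1]{H}:
\[
h=x_1\cdots x_{b-j}\prod_{p=1}^{a+j}(x_p+y_p)
=P\prod_{p=b-j+1}^{a+j}(x_p+y_p),
\]
where $P=x_1\cdots x_{b-j}\,y_1\cdots y_{b-j}$. The first expression is the product of the images of $e_1\cdots e_{b-j}$ and $e_1\cdots e_{a+j}$ under the equivariant maps $e_p\mapsto x_p$ and $e_p\mapsto x_p+y_p$. So $h$ is a highest weight vector of weight $(a+j,b-j)'$.

Expand the last product, which has $a-b+2j$ factors, and write $h=\sum_qh_q$, where $h_q$ collects the terms that take $y_p$ from exactly $q$ of these factors. The $h_q$ have distinct bidegrees, and $0\ne h_j\in\Lambda^a\otimes\Lambda^b$. Thus $h_j$ is a highest weight vector that generates the summand $L_{(a+j,b-j)}$.

When $\delta_t$ or $\theta_t$ changes a letter of $P$, a letter is repeated and the term vanishes. Hence $\delta_th_j=0$ for $t>j$. For $t\le j$, counting the ways in which each monomial arises gives
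\[
\delta_th_j=\tbinom{a-b+j+t}{t}h_{j-t}
\qquad\text{and}\qquad
\theta_th_{j-t}=\tbinom{j}{t}h_j. \qedhere
\]
\end{proof}

\subsection{The criterion and its consequences}

\begin{thm}[{\cite[Corollary 3.3 and Theorem 3.5]{MMS}}]\label{C}
Let $a\ge b\ge i\ge0$ and $n\ge a+b$. Every $GL(V)$-endomorphism $\Phi$ of $\Lambda^a\otimes\Lambda^b$ has a unique expression $\sum_{t=0}^ba_t\Phi_t$ with $a_t\in K$. Moreover, $\coker\Phi\simeq L_{(a+i,b-i)}$ exactly when
\[
\sum_{t=0}^{j}a_t\tbinom{j}{t}\tbinom{a-b+j+t}{t}
\]
vanishes for $j=i$ and for no other $j\in\{0,\dots,b\}$.
\end{thm}

\begin{proof}
By Pieri's rule, an endomorphism amounts to a choice of one scalar for each of the $b+1$ summands. The scalars in Lemma \ref{scalar} form a triangular matrix with nonzero diagonal, so the $\Phi_t$ are a basis. The displayed sum is the scalar of $\Phi$ on $L_{(a+j,b-j)}$, and $\coker\Phi$ is the sum of the summands on which it is zero.
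\end{proof}

\begin{cor}[{\cite[Corollary 6.1 and Theorem 6.4(1)]{MMS}}]
Let $\mu=(a,b)$ and $1\le k\le b$. The hypothesis of Theorem \ref{A} is necessary for $M^\lambda/SGR^\lambda(k)\simeq S^\lambda$, and that of Theorem \ref{B} is necessary for $M^\lambda/GR^\lambda(k)\simeq S^\lambda$.
\end{cor}

\begin{proof}
The $v_B$ form a basis of $M^\lambda=f(\Lambda^a\otimes\Lambda^b)$. Explicitly, $v_B=z_1\cdots z_{a+b}$, where $z_p=y_p$ for $p\in B$ and $z_p=x_p$ otherwise. So $\Phi_tv_B$ is the sum of the $w_J$ over the $(b-t)$-subsets $J$ of $B$, and (\ref{sB}) reads $s_B=\sum_{t=1}^b\alpha_t\Phi_tv_B$. Lemma \ref{scalar} now gives
\[
M^\lambda/SGR^\lambda(k)\simeq S^\lambda\oplus\bigoplus_{\substack{1\le j\le b\\ \Sigma_{a,b,k}(j)=0}}S^{(a+j,b-j)'},
\]
which proves the first claim.

If $a=b=k>1$, then $GR^\lambda(k)$ is spanned by the $v_B-(-1)^kv_{\Omega\setminus B}$. In any element of this span, $v_C$ occurs if and only if $v_{\Omega\setminus C}$ does. For $I\subset B$ with $|I|=b-1\ge1$, the element $w_I=g_{B,I}$ of $G^\lambda$ lacks this property. Thus $GR^\lambda(k)\subsetneq G^\lambda$, and the quotient has larger dimension than $S^\lambda$.
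\end{proof}

\begin{rem}
The results of \cite{MMS} on $L_\mu$ for arbitrary $\ell$ and $n\ge r$ follow as well. First, the quotient of $\Lambda^\mu$ by the Garnir relations with $k_c$ exchanges between factors $c$ and $c+1$ is sent by $f$ to $M^\lambda/GR^\lambda(\mathbf{k})$. Under the hypothesis of Theorem \ref{B} it is therefore $L_\mu$, which is \cite[Theorem 5.5]{MMS}.

Second, $L_\mu$ is by construction \cite[8.1]{F} the quotient of $\Lambda^\mu$ by the kernels of the maps $\Lambda^{\mu_c}\otimes\Lambda^{\mu_{c+1}}\to L_{(\mu_c,\mu_{c+1})}$, each tensored with the remaining factors. An endomorphism of $\Lambda^{\mu_c}\otimes\Lambda^{\mu_{c+1}}$ that satisfies the condition of Theorem \ref{C} with $i=0$ has precisely this kernel as its image. This gives \cite[Corollary 3.6]{MMS}.
\end{rem}

\end{document}
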